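# How Much Collusion Can a Truthful Crowd Withstand?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study rewards that elicit private signals from a crowd when the truth is never observed. Colluders may pool their signals, coordinate their reports and share their rewards. A single mechanism must deter all coalitions up to a given size.

We determine how large that size can be. With $m$ possible signals, $d$ hidden types and $N\ge 36m$ agents, the largest size attainable for almost every prior is, up to absolute constant factors,

$$\max\left\{N/d^{1/(m-1)},\ \sqrt{mN}\right\}.$$

For binary signals and more than $N/2$ types, it differs from $\sqrt N$ by less than 2. The mechanisms ask for one report per agent and pay everybody the same amount. The matching impossibility results apply to all mechanisms.

The restriction to almost every prior is necessary. Under a Beta or Dirichlet prior, no mechanism that resists pairs can give anyone a strict incentive to tell the truth, however large the crowd.

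## 1. Introduction

Review sites, labeling platforms and decentralized oracles pay for information that they cannot check. Peer prediction (Miller, Resnick, & Zeckhauser, 2005) makes honesty a strict equilibrium by scoring each report against the others. This protects against an agent who acts alone. Agents who act together know more than the mechanism assumes, and they also control some of the reports against which they are scored.

Jurca and Faltings (2009) studied this problem systematically for binary signals. In their strongest scenario, a coalition sees all its members' signals and maximizes their total payment, as one person with several accounts would. They construct payments that deter such a coalition even when it contains $N-1$ of the $N$ agents. However, the designer must know its exact size. They point out that smaller coalitions are not formally covered, although they expect them to be deterred in practice. They leave simultaneous coalitions and a full treatment of larger signal sets open.

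A designer usually knows at most an upper bound on the size of a coalition. We therefore ask for the largest $k$ such that one mechanism is strictly truthful for individuals and resists *every* coalition of at most $k$ agents. The answer has three parts.

First, **collusion can be resisted.** With $d$ hidden types, coalitions of size $N/d$ can always be deterred, provided that different signals give different posteriors. For almost every prior, coalitions of order $\sqrt{mN}$ can be deterred regardless of the number of types. The construction turns the design of payments into polynomial interpolation.

Second, **these guarantees have the best possible order.** Beyond the threshold in the abstract there is an open set of priors for which the only collusion-proof anonymous mechanism is a flat fee. For binary signals and many types, our bounds leave at most one value of $k$ undecided.

Third, **two colluders defeat the standard Bayesian model of ratings.** Under any Dirichlet prior, resistance to pairs removes every strict individual incentive. This remains true with arbitrary messages and any number of independent tasks.

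Section 2 gives the model and the main theorem. Section 3 constructs the mechanisms, and Section 4 proves the limits. We then discuss related work and open questions. Two technical proofs are in the appendices.

## 2. The Model

There are $N\ge2$ agents and a set $Q=\{0,1,\dots,n\}$ of $m=n+1\ge2$ signals. The object under review has one of $d\ge2$ types. Type $\theta$ has probability $\pi_\theta>0$. Given $\theta$, the signals $X_1,\dots,X_N$ are independent with law $p_\theta$. The laws $p_\theta$ are distinct and have full support. We identify a law $p$ on $Q$ with the point $(p(1),\dots,p(n))\in\mathbb R^n$.

The weights and laws form the *prior*, which is common knowledge. Priors with $d$ types form an open subset of $\mathbb R^{d-1+dn}$, and "almost every" refers to Lebesgue measure on this set.

A *mechanism* assigns a payment $u_i:Q^N\to\mathbb R$ to each agent. Agents are risk neutral. Suppose that a coalition $S$ observes $x\in Q^S$ and reports $r\in Q^S$, while the others are honest. Its expected revenue is

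$$V_S(r\mid x)=\mathbb E\Big[\sum_{i\in S}u_i(r,X_{-S})\ \Big|\ X_S=x\Big].$$

The mechanism is **$k$-collusion-proof** if

$$V_S(x\mid x)\ge V_S(r\mid x)\qquad\text{for all }1\le|S|\le k\text{ and }x,r\in Q^S.\tag{1}$$

It is **strict** if (1) is strict whenever $|S|=1$ and $r\ne x$. A prior **supports** $k$ if it admits a strict $k$-collusion-proof mechanism. By convention, every prior supports 0.

Condition (1) also covers randomized deviations and partial sharing of signals. If the whole crowd splits into coalitions of size at most $k$, it makes honesty an equilibrium among those coalitions. A strict mechanism can be scaled to give any desired individual margin for truth-telling, and then shifted to make all payments nonnegative.

Richer messages do not help. Given any mechanism and any prescribed strategies, the designer can ask for signals and play those strategies on the agents' behalf. Our impossibility results therefore cover arbitrary message spaces.

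**Example.** *A restaurant is good or bad with equal probability. It satisfies a guest with probability $3/4$ or $1/4$, respectively. Four guests report, and each is paid as follows.*

| Number of positive reports | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| Payment | 2 | 3 | 0 | 3 | 2 |

*Two satisfied guests who collude each expect $2.15$ from the truth, $1.875$ if one lies, and $1.35$ if both lie. Two guests with different experiences each expect $1.875$ from the truth and $1.75$ if they agree on a report.*

Let $K(N,m,d)$ be the largest $k\le N$ supported by almost every prior with $d$ types.

**Theorem 2.1.** *Let $N,m,d\ge2$ and $T=\max\{N/d^{1/(m-1)},\sqrt{mN}\}$.*

1. *We have*
$$T/3-m\ \le\ K(N,m,d)\ \le\ 4T.$$
*In particular, $T/6\le K(N,m,d)\le4T$ when $N\ge36m$.*
2. *For binary signals, $\lfloor N/d\rfloor\le K(N,2,d)\le N/d+d-1$.*
3. *Let $k_0$ be the largest integer with $k_0(k_0+1)\le N$. Then $K(N,2,d)\ge k_0$ for every $d$, and $K(N,2,d)\le k_0+1$ whenever $d>N/2$.*

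### Payments as polynomials

Let $\mathcal P_L$ be the space of polynomials of degree at most $L$ on $\mathbb R^n$. Write $(L)_j=L(L-1)\cdots(L-j+1)$. We use the usual multi-index notation.

For a symmetric function $\phi:Q^L\to\mathbb R$, let $\phi[y_1,\dots,y_L]$ be its expectation when its arguments are independent with laws $y_1,\dots,y_L$. This expression is affine in each $y_i$. A signal in place of a law denotes a point mass, and $p^{\times L}$ denotes $L$ copies of $p$. Set

$$\hat\phi(p)=\phi[p^{\times L}].$$

As $c$ ranges over histograms of $L$ signals, the products $p^c=\prod_{a\in Q}p(a)^{c_a}$ form a basis of $\mathcal P_L$. Hence $\phi\mapsto\hat\phi$ is a linear bijection onto $\mathcal P_L$.

Let $|\beta|=j\le L$. Differentiate $\phi[y_1,\dots,y_L]$ once in each of $j$ distinct arguments, using direction $b$ for $\beta_b$ of them, and then set all arguments equal to $p$. By symmetry and the chain rule, the result is

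$$\partial^\beta\hat\phi(p)\,/\,(L)_j.\tag{2}$$

## 3. Collusion-Proof Payment Mechanisms

If the type were eventually observed, we could pay everybody the logarithmic score of the posterior computed from the reports. All agents would then want that posterior to be correct. We will reproduce these incentives for all groups of $k$ agents at once, without observing the type.

Call a finite subset of $\mathbb R^n$ **$(k,N)$-free** if a polynomial in $\mathcal P_N$ can be given arbitrary partial derivatives of orders $1,\dots,k$ at all its points. The values of the polynomial are not prescribed.

**Lemma 3.1.** *The following sets are $(k,N)$-free:*

*(a) any $d$ distinct points, if $N\ge kd$;*

*(b) any subset of $\{1,\dots,s\}^n$, if $N\ge(k+n)s$.*

PROOF. (a) Fix one of the points, $p_\theta$, and an order $1\le j\le k$. Let $\ell\in\mathbb R^n$ be such that the numbers $\ell\cdot p_{\theta'}$ are distinct. Hermite interpolation, applied to $h'$, gives a univariate polynomial $h$ of degree at most $kd$ with

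$$h^{(i)}(\ell\cdot p_{\theta'})=\mathbf 1[\theta'=\theta,\ i=j]\qquad(1\le i\le k).$$

The derivatives of $h(\ell\cdot p)$ of order $j$ at $p_\theta$ are $(\ell^\beta)_{|\beta|=j}$, and all the other derivatives in question vanish. These vectors span $\mathbb R^{\{\beta:|\beta|=j\}}$, because $\ell$ ranges over a nonempty open set. Taking linear combinations proves (a).

(b) By (a), some polynomial has the prescribed derivatives. Put $\omega(v)=\prod_{i=1}^s(v-i)$. Repeated division expresses that polynomial as

$$\sum_\gamma h_\gamma(p)\prod_{b=1}^n\omega(p(b))^{\gamma_b},$$

where each $h_\gamma$ has degree less than $s$ in every variable. Terms with $|\gamma|>k$ vanish to order at least $k+1$ on the grid and can be discarded. What remains has degree at most $ks+n(s-1)$. ∎

**Lemma 3.2.** *Suppose that $\{p_\theta\}$ is $(k,N)$-free. For any symmetric functions $v_\theta:Q^k\to\mathbb R$, there are a symmetric $\phi:Q^N\to\mathbb R$ and constants $C_\theta$ such that*

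$$\phi[r,p_\theta^{\times(N-k)}]=v_\theta(r)+C_\theta\qquad\text{for all }\theta\text{ and }r\in Q^k.$$

PROOF. Choose $\hat\phi\in\mathcal P_N$ with

$$\partial^\beta\hat\phi(p_\theta)=\frac{(N)_{|\beta|}}{(k)_{|\beta|}}\,\partial^\beta\hat v_\theta(p_\theta)\qquad(1\le|\beta|\le k).$$

By (2), the polynomials $y\mapsto\phi[y^{\times k},p_\theta^{\times(N-k)}]$ and $\hat v_\theta$ have the same derivatives of orders $1,\dots,k$ at $p_\theta$. Both lie in $\mathcal P_k$, so they differ by a constant. The same then holds for the corresponding functions on $Q^k$. ∎

**Proposition 3.1.** *Suppose that $\{p_\theta\}$ is $(k,N)$-free, as it is whenever $N\ge kd$. Then there is a $k$-collusion-proof mechanism that pays all agents equally. Every member of a coalition of size at most $k$ strictly loses from any joint report whose posterior on types differs from the coalition's true posterior.*

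PROOF. Apply Lemma 3.2 to $v_\theta(r)=\log\Pr[\theta\mid r]$, and pay everyone $\phi$. If $k$ agents observe $x$ and report $r$, each loses

$$\sum_\theta\Pr[\theta\mid x]\log\frac{\Pr[\theta\mid x]}{\Pr[\theta\mid r]}.$$

This relative entropy is nonnegative, and is positive when the posteriors differ.

For a smaller coalition, add honest agents until there are $k$, and condition on their signals. Since everyone receives the same payment, each member's loss is an average of losses of the form above. Updating two different posteriors on the same additional signals keeps them different, because all likelihoods are positive. ∎

In particular, every binary prior with $d$ types supports $\lfloor N/d\rfloor$.

This guarantee weakens as $d$ grows. However, $k$ agents can observe only $H=\binom{k+n}{n}$ different histograms. For generic priors, having more than $H$ types causes no further difficulty.

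**Proposition 3.2.** *Suppose that some set of $\min\{d,H\}$ points is $(k,N)$-free. Then almost every prior with $d$ types supports $k$. The mechanism pays all agents equally, and a coalition of size at most $k$ strictly loses whenever it misreports its histogram.*

PROOF. Freeness means that a matrix with polynomial entries in the points has full row rank. If this holds for one configuration, it holds for almost every configuration of the same size.

Suppose first that $d\le H$. For distinct histograms $c,r$ of the same size, the equality $p_1^cp_2^r=p_1^rp_2^c$ holds only on a null set. Thus distinct histograms give distinct posteriors for almost every prior, and Proposition 3.1 applies.

Now let $d>H$. For distinct histograms $c,r$ of $k$ signals, define

$$\operatorname{loss}(c,r)=\sum_\theta\pi_\theta\,p_\theta^c\Big(\phi[c,p_\theta^{\times(N-k)}]-\phi[r,p_\theta^{\times(N-k)}]\Big).$$

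This is a positive multiple of the expected loss from reporting $r$ after observing $c$. We claim that the linear map $\phi\mapsto(\operatorname{loss}(c,r))_{c\ne r}$ is onto for almost every prior.

Its matrix is polynomial in the parameters. It is therefore enough to find one parameter value where the map is onto, and zero weights are allowed. Put positive weights on exactly $H$ types. Choose them generically, so that they are free and the matrix $(p_\theta^c)$ is invertible. For any numbers $e(c,r)$ with $e(c,c)=0$, we can solve

$$\sum_\theta\pi_\theta p_\theta^c\,v_\theta(r)=-e(c,r)$$

for the values $v_\theta(r)$. Lemma 3.2 then gives $\operatorname{loss}(c,r)=e(c,r)$, proving the claim.

Choose $\phi$ with all losses equal to 1, and pay it to everyone. Smaller coalitions are handled by adding honest agents, as before. ∎

**Proof of the lower bounds in Theorem 2.1.** By Lemma 3.1(b) and Proposition 3.2, we have $K\ge k\ge1$ whenever an integer $s$ satisfies

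$$s^n\ge\min\{d,H\}\qquad\text{and}\qquad(k+n)s\le N.$$

We use two choices.

- Take $s=\lceil d^{1/n}\rceil\le2d^{1/n}$. This allows $k=\lfloor N/(2d^{1/n})\rfloor-n$.
- Take $s=\lceil \mathrm e(k+n)/n\rceil\le4(k+n)/n$, so that $s^n\ge H$. This allows $k=\lfloor\sqrt{nN}/2\rfloor-n$.

Since $n\ge m/2$, these give $K\ge T/3-m$. Nonpositive values of $k$ need no argument.

The lower bound in part 2 follows from Proposition 3.1. For part 3, binary signals have $H=k+1$, so Lemma 3.1(a) and Proposition 3.2 apply whenever $N\ge k(k+1)$. ∎

## 4. Limits of Collusion Resistance

### 4.1 Two Colluders, Dirichlet Priors

In this subsection the common law $p$ of the signals is drawn from a Dirichlet distribution with positive parameters $(\alpha_a)_{a\in Q}$. For binary signals this is a Beta prior. Definition (1) applies unchanged.

**Proposition 4.1.** *Under a Dirichlet prior, for any $N\ge2$, every 2-collusion-proof mechanism leaves every agent indifferent among all her reports, whatever her signal.*

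PROOF. Let $P$ be the law of the honest reports. Let $P_{ij}$ be the law when agent $i$ reports $X_j$ and everyone else is honest. The signals are exchangeable, so $P_{ij}=P_{ji}$. Let $P_i$ be the law when agent $i$ instead reports an independent draw from $\alpha/|\alpha|$.

The Dirichlet prediction rule is

$$\Pr[X_i=a\mid X_{-i}]=\frac{\alpha_a+\#\{j\ne i:X_j=a\}}{|\alpha|+N-1}.$$

Equivalently,

$$\sum_{j\ne i}(P-P_{ij})+|\alpha|(P-P_i)=0.$$

Integrate $u_i$ against this identity and sum over $i$:

$$\sum_{i<j}\int(u_i+u_j)\,d(P-P_{ij})+|\alpha|\sum_i\int u_i\,d(P-P_i)=0.$$

Every integral is nonnegative by (1), so each is zero. The integral $\int u_i\,d(P-P_i)$ is a combination, with positive weights, of the nonnegative losses from all of agent $i$'s possible lies. Each such loss is therefore zero. ∎

The proof also works if agents answer several independent tasks, one of which has a Dirichlet prior: apply the deviations to that task alone. Thus a mechanism that does not use the prior cannot be strict and 2-collusion-proof on any class of priors containing a Dirichlet prior.

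Finite priors can fail in the same way. The law of $N$ signals depends only on the moments of $p$ up to order $N$. Gaussian quadrature matches a Beta distribution up to order $2d-1$ with $d$ types. Together with Proposition 3.1, this shows that *every binary prior with $d$ types supports 2 if and only if $N\ge2d$.*

**Example.** *The restaurant prior has the same first three moments as $\mathrm{Beta}(3/2,3/2)$. Four guests can be made truthful against pairs, but three cannot.*

### 4.2 Deviations as Differential Operators

We now turn to failures on open sets of priors. Fix $3\le k\le N$ and put $\kappa=k-1$.

A mechanism is *anonymous* if $u_i(x)=u(x_i;x_{-i})$ for one function $u$ that is symmetric in its last $N-1$ arguments. It is *flat* if $u$ is constant. Call a prior **rigid** if all its anonymous $k$-collusion-proof mechanisms are flat.

**Lemma 4.1.** *If some prior with $d$ types is rigid, then $K(N,m,d)<k$.*

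PROOF. Average a $k$-collusion-proof mechanism over all relabelings of the agents. The result is anonymous and $k$-collusion-proof, and it is strict if the original was. Hence a rigid prior does not support $k$, or any larger size.

A non-flat anonymous mechanism can be normalized to have mean zero and norm one as a vector of payments. These vectors form a compact set, and the inequalities (1) are continuous in the mechanism and the prior. So the non-rigid priors form a closed set. The rigid priors therefore form an open set, which has positive measure if it is nonempty. ∎

Fix a law $\bar p$ of full support, and use the coordinates $z=p-\bar p$. Write $\langle h\rangle=\sum_\theta\pi_\theta h(z_\theta)$, and adopt the convention $z_0=1$.

Consider an anonymous mechanism. Suppose that the reports are independent, with law $\bar p+y$ for one agent and $\bar p+z$ for the others. That agent's expected payment has the form

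$$f_0(z)+\sum_{b=1}^ny_bf_b(z).$$

This identifies anonymous mechanisms with tuples $(f_0,\dots,f_n)\in\mathcal P_{N-1}^{\,m}$. The polynomial of the average payment is $f=\sum_{b=0}^nz_bf_b$. The mechanism is flat exactly when $f_0$ is constant and $f_1=\dots=f_n=0$.

For $j\le\kappa$, a *$j$-deviation* is an array $\sigma(x,r)$ indexed by $x,r\in Q^j$. Its entries may have either sign. Its effect on a function $\phi$ of the reports is

$$\mathbb E\sum_r\sigma(X_{\le j},r)\big(\phi(r,X_{>j})-\phi(X)\big).$$

We also regard it as a $\kappa$-deviation in which the additional agents remain honest.

Let $A(\sigma)$ be its effect on the average payment, and $B(\sigma)$ its effect on the payment of one bystander, that is, an agent outside $\{1,\dots,j\}$. Its effect on the total payment of agents $1,\dots,t$ is

$$G_t(\sigma)=NA(\sigma)-(N-t)B(\sigma)\qquad(t\ge j).\tag{3}$$

By (1), a $k$-collusion-proof mechanism satisfies

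$$G_t(\sigma)\le0\qquad\text{whenever }\sigma\ge0\text{ and }j\le t\le k.\tag{4}$$

For a single type, $A(\sigma)$ and $B(\sigma)$ are polynomials of degree at most $N$ in $z$. These quantities therefore remain defined when $\langle\cdot\rangle$ is any linear functional on $\mathcal P_N$.

We need two families of deviations.

**Monomial deviations.** For $|\gamma|\le|\beta|=j$ and $1\le j\le\kappa$, define the following linear functionals of the mechanism:

$$A_{\gamma\beta}=\langle z^\gamma\partial^\beta f\rangle,\qquad B_{\gamma\beta}=\Big\langle z^\gamma\sum_{b=0}^nz_b\,\partial^\beta f_b\Big\rangle.$$

Choose $\psi:Q^j\to\mathbb R$ with $\hat\psi=z^\gamma$. Let $\eta$ be a product of $j$ signed measures on $Q$, of which $\beta_b$ equal $\delta_b-\delta_0$. Set $\sigma_{\gamma\beta}(x,r)=\psi(x)\eta(r)$. Since $\eta$ has total mass zero, conditional independence and (2) give

$$A(\sigma_{\gamma\beta})=\frac{A_{\gamma\beta}}{(N)_j},\qquad B(\sigma_{\gamma\beta})=\frac{B_{\gamma\beta}}{(N-1)_j}.\tag{5}$$

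Call $A_{\gamma\beta}$ and $B_{\gamma\beta}$ **lowering** if $|\gamma|<|\beta|$.

**Noise.** Let $R_j$ be the deviation in which agents $1,\dots,j$ report independent draws from $\bar p$. Substitute $\bar p=p-z$ in these $j$ arguments and expand, using (2). This gives

$$A(R_j)=\sum_{1\le|\beta|\le j}\frac{(-1)^{|\beta|}(j)_{|\beta|}}{\beta!\,(N)_{|\beta|}}A_{\beta\beta},\qquad B(R_j)=\sum_{1\le|\beta|\le j}\frac{(-1)^{|\beta|}(j)_{|\beta|}}{\beta!\,(N-1)_{|\beta|}}B_{\beta\beta}.\tag{6}$$

### 4.3 Large Coalitions, Weak Signals

A *shape* $\mu$ is a probability measure with $d$ atoms $z_\theta\in\mathbb R^n$. For small $\lambda>0$, its *dilution* $\pi^\lambda$ is the prior with the same weights and with laws $\bar p+\lambda z_\theta$.

Any prior gives a shape when centered at its mean. Its dilution then replaces each signal, with probability $1-\lambda$, by a draw from the population average.

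The idea of the next lemma is that deterring a deviation bounds its effect by a multiple of the loss from reporting noise. When signals are weak, this can bound the loss from noise by a small fraction of itself.

**Lemma 4.2.** *Let*

$$Z=-\sum_{j=1}^{\kappa}\ \sum_{t\in\{j,j+1\}}y_{jt}\,G_t(R_j),$$

*where all $y_{jt}\ge0$ and $y_{\kappa\kappa},y_{\kappa,\kappa+1}>0$. Suppose that, when computed with $\mu$, the functional $Z$ is a linear combination of lowering functionals. Then for all small $\lambda>0$, every anonymous $k$-collusion-proof mechanism for $\pi^\lambda$ satisfies $A(\sigma)=B(\sigma)=0$ under $\pi^\lambda$ for every $\kappa$-deviation $\sigma$.*

PROOF. Mark functionals computed under $\pi^\lambda$ with a superscript $\lambda$. Unmarked functionals are computed with $\mu$.

Given a mechanism $u$, let $u^\lambda$ have polynomials $f_0(\lambda z)$ and $\lambda f_b(\lambda z)$ for $b\ge1$. Its average payment has polynomial $f(\lambda z)$. The chain rule gives

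$$A_{\gamma\beta}(u^\lambda)=\lambda^{|\beta|-|\gamma|}A^\lambda_{\gamma\beta}(u),\qquad B_{\gamma\beta}(u^\lambda)=\lambda^{|\beta|-|\gamma|}B^\lambda_{\gamma\beta}(u).\tag{7}$$

By (3) and (6), it follows that $Z(u^\lambda)=Z^\lambda(u)$.

Let $u$ be $k$-collusion-proof for $\pi^\lambda$. Each term $-y_{jt}G_t^\lambda(R_j)$ is nonnegative by (4). All entries of $R_\kappa$ are positive, so for each $\sigma$ there is a constant $c$ with $cR_\kappa\pm\sigma\ge0$. Hence

$$|G_t^\lambda(\sigma)|\le-c\,G_t^\lambda(R_\kappa)\qquad(t=\kappa,\kappa+1).$$

These two values of $t$ determine $A$ and $B$ through (3). Thus

$$|A^\lambda(\sigma)|,\ |B^\lambda(\sigma)|\le C_\sigma Z^\lambda(u),\tag{8}$$

where $C_\sigma$ depends on neither $u$ nor $\lambda$.

Expand $Z(u^\lambda)$ as the assumed fixed combination of lowering functionals. Equations (5), (7) and (8) yield

$$0\le Z^\lambda(u)=Z(u^\lambda)\le C\lambda\,Z^\lambda(u)$$

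for $\lambda\le1$, with $C$ independent of $u$ and $\lambda$. If $C\lambda<1$, then $Z^\lambda(u)=0$, and (8) finishes the proof. ∎

**Lemma 4.3.** *Let $\mu$ have mean zero and nonsingular covariance. Suppose that every mechanism annihilated by all lowering functionals has $\deg f_b\le\kappa$ for all $b$. Then $\pi^\lambda$ is rigid for all small $\lambda>0$.*

PROOF. Take a mechanism annihilated by all lowering functionals, and let $D=\max_b\deg f_b$.

Suppose that $D\ge2$. Choose $|\beta|=D$ so that the constants $c_b=\partial^\beta f_b$ are not all zero. The equations $B_{\gamma\beta}=0$ for $|\gamma|\le1$ imply $\langle(\sum_{b=0}^nc_bz_b)^2\rangle=0$. This contradicts the nonsingular covariance. Hence $D\le1$.

Now $\deg f\le2\le\kappa$. The equations $A_{0\beta}=0$, first for $|\beta|=2$ and then for $|\beta|=1$, show that $f$ is constant. Since $\mu$ has mean zero, the equations $B_{0\beta}=0$ for $|\beta|=1$ show that $f_0$ is constant. Therefore $\sum_{b\ge1}z_bf_b=0$, and in particular $f_b(0)=0$ for $b\ge1$. By (6),

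$$A(R_\kappa)=0,\qquad B(R_\kappa)=-\frac{\kappa}{N-1}\Big\langle\sum_{b\ge1}z_bf_b\Big\rangle=0.$$

Thus $Z=-G_\kappa(R_\kappa)-G_{\kappa+1}(R_\kappa)$ vanishes on the common kernel of the lowering functionals. It is therefore a linear combination of them, and Lemma 4.2 applies.

Let $u$ be anonymous and $k$-collusion-proof for $\pi^\lambda$, with $\lambda$ small. By Lemma 4.2, (5) and (7), all $A_{\gamma\beta}$ and $B_{\gamma\beta}$ annihilate $u^\lambda$, including those with $|\gamma|=|\beta|$. The argument that excluded $D\ge2$ now excludes $D=1$ as well. The polynomials of $u^\lambda$ are thus constant, and those with $b\ge1$ vanish at zero. Hence $u^\lambda$ and $u$ are flat. ∎

**Proposition 4.2.** *Let $s\ge2$ be an integer with $s^n\le d$, and let $ms+2N/s\le k\le N$. For almost every prior with $d$ types, all its dilutions with sufficiently small $\lambda>0$ are rigid.*

PROOF. Since $d\ge n+1$, the covariance is nonsingular for almost every prior. Appendix A shows that, for almost every prior, the lowering functionals force $\deg f_b<s\le\kappa$ for all $b$. Apply Lemma 4.3. ∎

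For binary signals we can check the hypothesis of Lemma 4.3 directly. Here $f=f_0+zf_1$, and

$$f_0^{(j)}+zf_1^{(j)}=f^{(j)}-jf_1^{(j-1)}.\tag{9}$$

**Proposition 4.3.** *Let $m=2$ and $N/d+d-1<k\le N$. For every prior with $d$ types, all its dilutions with sufficiently small $\lambda>0$ are rigid.*

PROOF. The assumptions imply $N\ge d$, and hence $\kappa\ge d\ge2$. Take a mechanism annihilated by all lowering functionals.

For $d\le j\le\kappa$, a polynomial of degree less than $j$ can take arbitrary values at the $d$ atoms. By (9), both $f^{(j)}$ and $f_1^{(j-1)}$ therefore vanish at every atom. So $f^{(d)}$ and $f_1^{(d-1)}$ each have at least $d(k-d)>N-d$ zeros, counted with multiplicity. Their degrees are at most $N-d$, so both are zero.

Hence $f_0$ and $f_1$ have degree less than $d$, and Lemma 4.3 applies. ∎

### 4.4 The Sharp Threshold for Binary Signals

Lowering functionals account for only part of a coalition's deviations. Using all deviations removes the constant-factor loss.

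**Proposition 4.4.** *Let $m=2$, $d>N/2$ and $3\le k\le N<k(k-1)$. Then some prior with $d$ types is rigid.*

The proof is in Appendix B. It constructs a family of shapes satisfying the hypothesis of Lemma 4.2. It then shows that, for a generic member of the family, the conclusion of that lemma forces a flat payment.

**Proof of the upper bounds in Theorem 2.1.** Put $\rho=N/T=\min\{d^{1/n},\sqrt{N/m}\}$. If $\rho<2$, then $K\le N<2T$. Otherwise take $s=\lfloor\rho\rfloor\ge2\rho/3$. Proposition 4.2 and Lemma 4.1 give

$$K<ms+2N/s\le\sqrt{mN}+3T\le4T.$$

Part 2 follows from Proposition 4.3. For part 3, apply Proposition 4.4 with $k=k_0+2$. If this exceeds $N$, the bound is immediate. ∎

### 4.5 The Size of the Payments

The simulations of Jurca and Faltings (2009) show costs rising rapidly with coalition size. Under (1), exponential growth of the largest payment is unavoidable.

**Proposition 4.5.** *Fix a prior with finitely many types. There are constants $c,c'>0$, independent of $N$ and $k\ge3$, with the following property. If a $k$-collusion-proof mechanism has payments in $[0,U]$ and every individual lie loses at least $\Lambda$, then $U\ge c'\Lambda\,\mathrm e^{ck}/k^2$.*

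PROOF. Averaging over relabelings, we may assume anonymity. We have $G_1(R_1)\le-c_0\Lambda$, where $c_0=\min_a(1-\bar p(a))$, and $G_k(R_1)\le0$. Since $G_t$ is affine in $t$,

$$G_{k-1}(R_1)\le-c_0\Lambda/(k-1).$$

Fix $\varepsilon>0$ so small that each $p_\theta+\varepsilon(p_\theta-\bar p)$ is a probability law. If agent 1 knew $\theta$ and reported a draw from this law, agents $1,\dots,k-1$ would together gain exactly $-\varepsilon G_{k-1}(R_1)$.

Their pooled signals identify $\theta$ with error probability at most $C\mathrm e^{-ck}$, by Hoeffding's inequality. Using this estimate in place of $\theta$, they gain at least $\varepsilon c_0\Lambda/k-kUC\mathrm e^{-ck}$. By (1), this quantity cannot be positive. ∎

## 5. Related Work

The closest result is Proposition 4.8 of Jurca and Faltings (2009), which handles one coalition of known size $N-1$. Our definition imposes their revenue condition for all sizes up to $k$, with strictness required only of individuals. The proofs of Propositions 4.2 and 4.3 show that protecting against just two consecutive sizes can already force an anonymous mechanism to be flat.

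Han, Schoenebeck, Tao, and Xia (2025) find exact coalition thresholds for the pairwise scoring mechanism with binary signals. Their colluders coordinate before seeing their signals and make no side payments. Our thresholds concern the best possible mechanism, against colluders who share both signals and money. Schoenebeck, Yu, and Zhang (2021) and Zhao, Chen, and Zhou (2024) design payments that tolerate a fraction of adversarial peers. Another line of work makes honesty more profitable than competing equilibria or strategy profiles (Kong, Ligett, & Schoenebeck, 2016; Shnayder, Agarwal, Frongillo, & Parkes, 2016; Kong, 2020). In those models each agent's report depends only on her own information.

Equilibria that resist coalitions of bounded size were studied by Abraham, Dolev, Gonen, and Halpern (2006). Collusion with correlated information has a long history in mechanism design (Laffont & Martimort, 2000; Che & Kim, 2006). Guo (2019) characterizes when all efficient allocation rules can be implemented with coalitional incentive compatibility and budget balance. She finds failure on a non-negligible set of priors. We impose no budget balance and ask how the answer depends on coalition size.

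Several of our tools have familiar origins:

- Obtaining incentives from generic rank conditions follows Crémer and McLean (1988).
- Aligning agents through a common objective goes back to Groves (1973).
- Unbiased substitutes for scores against ground truth appear in Liu, Wang, and Chen (2020).
- Proving impossibility through deviations that statistically cancel is a standard duality idea (Rahman, 2012).
- The identity in Proposition 4.1 is the Pólya urn rule (Blackwell & MacQueen, 1973).
- Formula (2) is the derivative rule for polar forms (Ramshaw, 1989).

## 6. Discussion and Future Work

The quantity $K$ describes what can be guaranteed for almost every prior. Our upper bounds exhibit open sets of priors with weak signals. A particular prior may support larger coalitions, and we do not give a formula for each prior. The leading constants for $m\ge3$ also remain open.

Our mechanisms use the prior, and we do not claim that honesty is their only equilibrium. Proposition 4.1 rules out a general prior-independent solution to (1). It would be useful to know which restricted families of priors admit one.

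Proposition 4.5 shows that exact resistance to large coalitions requires large payments. A natural next question is how much these can be reduced if colluders are allowed a small gain.

## 7. Conclusion

A crowd can be made truthful against coalitions of unknown size that share information and rewards. The attainable size is governed by the number of hidden types until it reaches a square-root floor. Table 1 collects the results.

| Setting | Coalition size that can be resisted |
|---|---|
| Almost every prior, $N\ge36m$ | $\Theta\big(\max\{N/d^{1/(m-1)},\sqrt{mN}\}\big)$ |
| Almost every binary prior | between $\lfloor N/d\rfloor$ and $N/d+d-1$ |
| Almost every binary prior, $d>N/2$ | $k_0$ or $k_0+1$, both within 2 of $\sqrt N$ |
| Any Beta or Dirichlet prior | not even 2 |

Table 1: Summary of the thresholds.

## Appendix A. Completing the Proof of Proposition 4.2

Center the prior at its mean. Consider the functionals $B_{\gamma\beta}$ with $|\gamma|<|\beta|$ and $s\le|\beta|\le\kappa$. They vanish on $\mathcal P_{s-1}^{\,m}$ for every prior. We show that this is their entire common kernel for almost every prior.

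This is a full-rank condition on the quotient by $\mathcal P_{s-1}^{\,m}$. The entries of its matrix are polynomials in the weights and laws. It is therefore enough to verify the condition at one complex parameter value, with weights summing to one.

Put equal weights on the $s^n$ points whose coordinates are $s$-th roots of unity, and zero weight on the remaining types. The mean is zero. Moreover, $\langle z^\nu\rangle=1$ if every coordinate of $\nu$ is divisible by $s$, and $\langle z^\nu\rangle=0$ otherwise. Write $1_b$ for the $b$-th unit vector, with $1_0=0$.

Take a tuple outside $\mathcal P_{s-1}^{\,m}$. Let $z^\alpha$ be a monomial of maximal degree among all its components, occurring in $f_b$, say. Then $|\alpha|\ge s$. We can write

$$\alpha=\beta+\nu^*,\qquad\beta\in\mathbb Z_{\ge0}^n,\quad\nu^*\in s\mathbb Z_{\ge0}^n,\quad s\le|\beta|\le ms-1.$$

Indeed, start with the residues of $\alpha$ modulo $s$. If their sum is less than $s$, some coordinate of $\alpha$ is at least $s$, and we add $s$ to that coordinate of $\beta$.

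Put $\gamma=(s-1)1_b$ and

$$q(\nu)=\prod_{c=1}^n\ \prod_v(\nu_c-v).$$

The inner product runs over integers $0\le v<\nu_c^*$ that are congruent modulo $s$ to $\mathbf 1[c=b]$ or to $\mathbf 1[c=b]-1$. Thus $\deg q=2|\nu^*|/s\le2N/s$ and $q(\nu^*)\ne0$.

The operator

$$\mathcal D=z^\gamma\,q(z_1\partial_1,\dots,z_n\partial_n)\,\partial^\beta$$

is a linear combination of operators $z^{\gamma+\xi}\partial^{\beta+\xi}$ with $|\xi|\le\deg q$. Each is lowering, with order between $s$ and $ms-1+2N/s\le\kappa$. So it suffices to show that $\langle\sum_{b'}z_{b'}\mathcal Df_{b'}\rangle\ne0$.

Write $\partial^\beta f_{b'}=\sum_\nu h_{b'\nu}z^\nu$. Only indices with $|\nu|\le|\nu^*|$ occur, and $h_{b\nu^*}\ne0$. We have

$$\Big\langle\sum_{b'=0}^nz_{b'}\mathcal Df_{b'}\Big\rangle=\sum_{b'=0}^n\ \sum_{\nu\equiv1_b-1_{b'}\ (\mathrm{mod}\ s)}h_{b'\nu}\,q(\nu).$$

If an index $\nu$ in this sum differs from $\nu^*$, then $\nu_c<\nu_c^*$ for some $c$. That coordinate lies in one of the two chosen residue classes, so $q(\nu)=0$. If $\nu=\nu^*$, the congruence forces $b'=b$. The sum is therefore $h_{b\nu^*}q(\nu^*)\ne0$. ∎

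## Appendix B. Proof of Proposition 4.4

Here $n=1$, $\kappa\ge2$ and $\kappa<N<\kappa(\kappa+1)$. Take $\bar p=1/2$. Let $\mathcal E$ be the real vector space of operators

$$\mathcal L=\sum_{j=1}^\kappa a_j(z)\,\partial^j,\qquad a_j(z)=w_j(-z)^j+\text{terms of lower degree}.$$

These operators kill constants and are triangular on monomials. Call $\mathcal L$ *regular* if $z^i$ has a nonzero coefficient in $\mathcal Lz^i$ for every $1\le i\le N$.

A regular $\mathcal L$ determines a unique linear functional $\mu_{\mathcal L}$ on $\mathcal P_N$ through

$$\langle1\rangle=1,\qquad\langle\mathcal Lh\rangle=0\quad\text{for all }h\in\mathcal P_N.$$

Its moments are rational functions of $\mathcal L$, continuous on the regular operators. The operator $\mathcal L_0=\partial^2-z\partial$ is regular and gives the standard Gaussian moments.

**Step 1. The hypothesis of Lemma 4.2 holds on an open set whose closure contains $\mathcal L_0$.**

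Put $I_i=\langle(-z)^if^{(i)}\rangle$ and $J_i=\langle(-z)^if_1^{(i-1)}\rangle$. Equations (3), (6) and (9) give

$$G_t(R_j)=\sum_{i=1}^j\binom ji\frac{(t-i)I_i+(N-t)\,i\,J_i}{(N-1)_i}.$$

Treating $I_i$ and $J_i$ as formal symbols, solve for the $2\kappa$ numbers $y_{jt}$ in

$$\sum_{j=1}^\kappa\ \sum_{t\in\{j,j+1\}}y_{jt}\,G_t(R_j)=\sum_{j=1}^\kappa w_j\,(I_j+N^2J_j).\tag{10}$$

This system is block triangular. Up to a positive factor, the columns of its $j$-th diagonal block are

$$\big(0,\ (N-j)j\big)\qquad\text{and}\qquad\big(1,\ (N-j-1)j\big).$$

They are independent, and $(1,N^2)$ is a combination of them with two positive coefficients. Thus each $y_{jt}$ is a positive multiple of $w_j$ plus a linear combination of $w_{j+1},\dots,w_\kappa$.

The set of $w$ for which all $y_{jt}>0$ is therefore open. It contains $(1,\varepsilon,\dots,\varepsilon^{\kappa-1})$ for all small $\varepsilon>0$. Let $\mathcal O$ be the set of regular operators with such a $w$. It is open, and its closure contains $\mathcal L_0$.

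For $\mathcal L\in\mathcal O$, choose $h\in\mathcal P_N$ with $h'=f'+N^2f_1$. The equation $\langle\mathcal Lh\rangle=0$ expresses the right side of (10) as a fixed linear combination of

$$\langle z^\gamma f^{(j)}\rangle=A_{\gamma j}\qquad\text{and}\qquad\langle z^\gamma f_1^{(j-1)}\rangle=(A_{\gamma j}-B_{\gamma j})/j,$$

with $\gamma<j$. These are combinations of lowering functionals, as required.

**Step 2. For generic $\mathcal L$, the conclusion of Lemma 4.2 forces flatness.**

Say that a functional on $\mathcal P_N$ has *full rank* if only flat mechanisms satisfy $A(\sigma)=B(\sigma)=0$ for all $\kappa$-deviations. This holds exactly when one of finitely many minors, each polynomial in the moments, is nonzero.

Let $\mu^*$ average over the $(\kappa+1)$-th roots of unity. Its $i$-th moment is 1 if $\kappa+1$ divides $i$, and 0 otherwise. We claim that it has full rank. By linearity, we may use complex deviations.

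Fix a root $\zeta$ and $1\le j\le\kappa$. Choose $\psi:Q^\kappa\to\mathbb C$ whose polynomial, written in $z$, is 1 at $\zeta$ and 0 at the other $\kappa$ roots. Take $\sigma(x,r)=\psi(x)\eta(r)$, where

$$\eta=(\delta_1-\delta_0)^{\otimes j}\otimes\big((\tfrac12-\zeta)\delta_0+(\tfrac12+\zeta)\delta_1\big)^{\otimes(\kappa-j)}.$$

Only the atom $\zeta$ contributes. By (2) and (9), the equations $A(\sigma)=B(\sigma)=0$ give

$$f^{(j)}(\zeta)=f_1^{(j-1)}(\zeta)=0.$$

Thus $f'$ and $f_1$ each have at least $\kappa(\kappa+1)$ zeros, counted with multiplicity. Their degrees are at most $N-1$, so both vanish. This proves the claim.

We next show that $\mu^*$ is a limit of functionals $\mu_{\mathcal L}$. Put

$$\omega(i)=\prod_{l=0}^{\kappa-1}\big(i-l(\kappa+1)\big).$$

Choose a polynomial $\chi$ of degree less than $\kappa$ with $\chi(0)=0$ and

$$\chi(i)=i\prod_{v=i-\kappa}^{i-1}\frac{v}{\omega(v)}\qquad\text{for }i=l(\kappa+1),\quad1\le l\le\kappa-1.$$

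Since $\omega(0)=\chi(0)=0$, the operator

$$\mathcal L_\varepsilon=\varepsilon\partial-\omega(z\partial)-\varepsilon^{\kappa+1}\chi(z\partial)$$

belongs to $\mathcal E$. It is regular for small $\varepsilon>0$, and its moments satisfy

$$\frac{\mu_i}{\mu_{i-1}}=\frac{\varepsilon i}{\omega(i)+\varepsilon^{\kappa+1}\chi(i)}\qquad(1\le i\le N).$$

If $\kappa+1$ does not divide $i$, this ratio is asymptotic to $\varepsilon i/\omega(i)$. Otherwise it equals $\varepsilon^{-\kappa}i/\chi(i)$, because $N<\kappa(\kappa+1)$. By the choice of $\chi$, each product of $\kappa+1$ consecutive ratios ending at a multiple of $\kappa+1$ tends to 1. Hence $\mu_{\mathcal L_\varepsilon}\to\mu^*$ as $\varepsilon\to0$.

Some minor is therefore a rational function of $\mathcal L$ that is not identically zero. It follows that $\mu_{\mathcal L}$ has full rank for a dense set of operators in $\mathcal E$.

**Step 3. Realizing the moments by a prior.**

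Since $2d-1\ge N$, Gauss–Hermite quadrature represents $\mu_{\mathcal L_0}$ by $d$ distinct real atoms with positive weights. Consider the map from $d$ weights and $d$ atoms to the moments of orders $0,\dots,2d-1$. Its Jacobian at this representation is a confluent Vandermonde matrix with some columns scaled by positive weights, so it is nonsingular. By the inverse function theorem, every functional near $\mu_{\mathcal L_0}$ with $\langle1\rangle=1$ is represented by a shape with $d$ atoms.

By Steps 1 and 2, we can choose $\mathcal L\in\mathcal O$ so close to $\mathcal L_0$ that $\mu_{\mathcal L}$ is represented by such a shape, and so that it has full rank.

The moments of the dilution $\pi^\lambda$ are $\lambda^i\mu_i$. A minor witnessing full rank is thus a polynomial in $\lambda$ that is nonzero at $\lambda=1$. It is consequently nonzero for all sufficiently small $\lambda>0$.

For small $\lambda$, Lemma 4.2 gives $A(\sigma)=B(\sigma)=0$ for every anonymous $k$-collusion-proof mechanism and every $\sigma$. Full rank makes that mechanism flat. Hence $\pi^\lambda$ is rigid. ∎
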